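\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}

\title{The structure of claw-free matroids over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35, 11B30, 52C10}
\keywords{matroids, claws, approximate groups, polynomial method}

\begin{abstract}
A \emph{$k$-claw} of a simple matroid is an independent flat of rank $k$. We prove that a representable matroid with no $k$-claw either has a positive proportion of its elements in a flat of bounded rank, or has a large part that is an approximate additive group. None of the constants depends on the field.

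It follows that every simple representable matroid of large rank has a large claw or a large cube restriction; in characteristic two, cubes are binary affine geometries. We also prove the triangle-free case of Geelen's conjecture on unavoidable flats for all fields of any given characteristic.
\end{abstract}

\maketitle

\section{Introduction}

We give a rough description of the representable matroids with no large independent flat. The description is the same over every field.

In this paper a \emph{matroid} is a nonempty finite set $E$ of points in the projective space of a vector space $V$ over a field $K$. Thus our matroids are simple and come with a representation. A \emph{flat} is the set of points of $E$ in some subspace of $V$, a \emph{$k$-claw} is a flat consisting of $k$ independent points, and a \emph{triangle} is a set of three collinear points of $E$. A set of vectors \emph{represents} a set of points if it consists of exactly one nonzero vector for each of those points.

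Nelson and Nomoto [\ref{nn}] found an exact construction for the binary matroids with no $3$-claw, and raised the problem of describing those with no $k$-claw. Their matroids can have any rank, because a would-be claw can be spoiled by sums of its elements. Over the real or complex numbers, in contrast, excluding a $k$-claw bounds the rank [\ref{hansen},\ref{bdwy},\ref{dsw}]. Over a fixed finite field, Geelen, Kroeker and Nelson [\ref{gk},\ref{gkn}] identified the flats that must occur in large rank. The results in characteristic zero rely on positivity, and those for finite fields on the pigeonhole principle. Neither tool is available when the field has positive characteristic and is huge compared with the rank. Our main theorem covers this range too, and says that low rank and addition are the only ways to avoid claws.

\begin{theorem}\label{structure}
For all $k\ge2$ and $\eta>0$ there exists $n$ such that, if $E$ is a matroid over any field and has no $k$-claw, then either
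\begin{itemize}
\item some flat of rank at most $n$ has at least $|E|/n$ points, or
\item some subset of $E$ is represented by a set $A$ of vectors with $|A|\ge|E|^{1-\eta}$ and $|A+A|\le|E|^{1+\eta}$.
\end{itemize}
\end{theorem}

The first outcome is needed because an arbitrary subset of a line has no $3$-claw. The second covers finite projective geometries and their dense subsets. Theorem~\ref{technical} below is a sharper version.

To see the difficulty, note that any $k$ independent points $x_i$ of $E$ span a further point $\sum\lambda_ix_i$ of $E$. If $K$ is small, then one choice of coefficients is popular, and the Balog--Szemer\'edi--Gowers theorem finishes the proof; arguments of this kind appear in [\ref{bdss}]. If $K$ is large, the coefficients may vary with the points in an essential way, as they do for a finite subgroup of a plane cubic. Most of our work goes into showing that such behaviour is confined to low rank.

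\subsection*{Finite geometries}

In a given characteristic, the approximate group can be replaced by a true one.

\begin{corollary}\label{subgroup}
For all $k\ge2$, $\eta>0$ and primes $p$ there exists $n$ such that, if $E$ is a matroid over a field of characteristic $p$ and has no $k$-claw, then either some flat of rank at most $n$ has at least $|E|/n$ points, or an additive subgroup of $V$ of order at most $|E|^{1+\eta}$ contains vectors representing at least $|E|^{1-\eta}$ points of $E$.
\end{corollary}

The points given by such a subgroup form a projection of a projective geometry over $\GF(p)$. In particular, over all fields of characteristic two, the second outcome is a dense piece of a projected binary matroid.

\subsection*{Unavoidable restrictions}

The \emph{$t$-cube} over $K$ is the matroid represented by $\{1\}\times\{0,1\}^t\subseteq K^{t+1}$. In characteristic two it is $\AG(t,2)$.

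\begin{theorem}\label{cubes}
For all $k,t\ge2$ there exists $r$ such that, over every field, each matroid of rank at least $r$ has a $k$-claw or a $t$-cube restriction.
\end{theorem}

This follows from [\ref{gkn}] for finite fields if $r$ may depend on the field. As the $2$-cube is a four-element circuit, the theorem includes the representable case of Geelen's conjecture that large rank and girth at least five force a large claw (see [\ref{ge}, Section 5.3]).

One cannot ask for a flat in place of a restriction. If $q$ is large compared with $r$, then a random half of $\PG(r-1,q)$ has about $q/2$ points on every line and about $q^2/2$ on every plane. So none of its planes is a claw, a projective plane or an affine plane.

\subsection*{Unavoidable flats}

The example just given has long lines. Geelen's conjecture on unavoidable flats (see [\ref{ge}, Conjecture 1.2]) asserts that a simple matroid of large rank, with at most $\ell$ points on each line, has a rank-$n$ flat that is a claw, a projective geometry or an affine geometry. It is known over each fixed finite field [\ref{gkn}] and, by a theorem of Ge [\ref{ge}], when a uniform minor is excluded. We prove the case $\ell=2$ with no restriction on the size of the field or on minors.

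\begin{theorem}\label{trianglefree}
For all $n\ge2$ and primes $p$ there exists $r$ such that every triangle-free matroid of rank at least $r$ over a field of characteristic $p$ has an $n$-claw or, if $p=2$, a flat isomorphic to $\AG(n-1,2)$.
\end{theorem}

The conjecture remains open for longer lines and for non-representable matroids, and we do not know whether $r$ can be made independent of $p$.

\subsection*{Methods}

Suppose that the coefficients of the small circuits of $E$ vary. We show by the polynomial method that a projection of $E$ then lies largely on a variety of bounded dimension and low degree. The generic linear sections of this variety are highly symmetric matroids, and a theorem of Kantor shows that the coefficients cannot vary after all.

Several ideas here have precedents. Theorem~\ref{structure} is in the spirit of the Elekes--Szab\'o theorem [\ref{es}], and our asymptotic language is that of coarse pseudofinite dimension, as used in [\ref{bb}]. The exponents in Lemma~\ref{profile} are a form of the partial degrees of Walsh [\ref{walsh}]. Lemma~\ref{secants} adapts Ruzsa's covering argument to spaces of polynomials, and Lemma~\ref{cones} is a stabiliser argument of Kneser type. Rathmann [\ref{rathmann}] used the classification of finite simple groups to study hyperplane sections of curves in positive characteristic, and Lemma~\ref{generic} is in the same vein. For other incidence results over arbitrary fields obtained by polynomial methods, see [\ref{lewko}].

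Our proofs give no explicit bounds, and through Kantor's theorem they depend on the classification of finite simple groups.

\section{Preliminaries}

\subsection*{Asymptotics}

We argue by contradiction from sequences of counterexamples, indexed by positive integers $s$. Fix a nonprincipal ultrafilter on these integers. In asymptotic arguments, every object depends on $s$ unless it is called \emph{fixed}. Limits are taken along the ultrafilter, and assertions need only hold for almost all $s$. A bounded integer can therefore be treated as fixed.

Given a \emph{scale} $L\to\infty$, write $a\lesssim b$ if $a\le L^{o(1)}b$, and $a\approx b$ if $a\lesssim b\lesssim a$. A bound that is asserted for all members of a collection is meant uniformly, that is, for the worst member. A subset $T'$ of $T$ is \emph{large} if $|T'|\approx|T|$, and \emph{negligible} otherwise. If, for each fixed $i$, a statement about $i$ holds for almost all $s$, then it holds for some $i=i(s)$ tending to infinity. We call this \emph{diagonalising}.

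\subsection*{Circuits}

We choose a vector for each point and denote both by the same letter. An independent tuple $(x_1,\dots,x_j)$ \emph{fully spans} a point $y$ if $y=\sum\lambda_ix_i$ with every $\lambda_i$ nonzero. For $j\ge2$, a \emph{circuit of rank $j$} will mean a tuple $(x_0,\dots,x_j)$ in which $(x_1,\dots,x_j)$ fully spans $x_0$; its \emph{coefficients} are the scalars with $x_0=\sum\lambda_ix_i$. Any reordering of a circuit is a circuit.

A family of circuits of fixed rank is \emph{rigid} if it has a large subfamily in which, for each $i$, every pair $(x_0,x_i)$ occurs with $\lesssim1$ values of $\lambda_i$. A new choice of vectors multiplies $\lambda_i$ by a function of $(x_0,x_i)$, so it does not affect rigidity. Nor does extending the field.

For a subspace $G$ of $V$, a \emph{class modulo $G$} is a maximal set of points outside $G$ with the same image in the projective space of $V/G$. A set of points is \emph{skew to $G$} if its span meets $G$ only in zero. We write $\sg X$ for the span of $X$.

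\subsection*{Varieties}

In the rest of this section and in the next two, whenever varieties are involved, $K$ is algebraically closed and has infinite transcendence degree. The \emph{degree} of an affine variety is the sum of the degrees of its irreducible components. We use the following facts from [\ref{heintz}].
\begin{itemize}
\item The degree of an intersection or product is at most the product of the degrees (B\'ezout's inequality).
\item The closure of an affine-linear image of $X$ has degree at most $\deg X$.
\item An irreducible variety $X$ is the zero set of polynomials of degree at most $\deg X$.
\end{itemize}

Generic points are taken over an algebraically closed subfield $K_0$ of finite transcendence degree over which the given varieties are defined. We write $\td(a)$ for the transcendence degree of $K_0(a)$ over $K_0$, and $\td(a/b)=\td(a,b)-\td(b)$. The \emph{locus} of $a$ over $b$ is the smallest variety that contains $a$ and is defined over the algebraic closure of $K_0(b)$. It is irreducible of dimension $\td(a/b)$.

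\subsection*{Hilbert functions}

For $Y\subseteq K^n$, let $h_Y(D)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $D$. Let $\cl_D(Y)$ be the common zero set of the polynomials of degree at most $D$ that vanish on $Y$. The sets $Y$ and $\cl_D(Y)$ have the same value of $h(D)$.

If $X$ is irreducible of dimension $d$, and $D$ is an integer, then
\begin{equation}\label{hilbert}
\tbinom{D+d}{d}\le h_X(D)\le\tbinom{D+d}{d}\deg X.
\end{equation}
The lower bound holds because some $d$ coordinates are algebraically independent on $X$; the upper bound is due to Chardin [\ref{chardin}]. For any $Y$ we also have $h_Y(2D+1)\le2^nh_Y(D)$. Indeed, the exponent vectors of the standard monomials of $Y$ in a graded order form a down-set, and halving and rounding down is at most $2^n$-to-one. So, for fixed $n$, a constant factor in $D$ does not matter.

\begin{lemma}\label{jets}
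Let $D,\mu\ge0$ be integers and let $D'=(\mu+1)D+\mu$. Let $B\subseteq Y\subseteq K^n$, where $h_B(D)=|B|$.
\begin{enumerate}[(i)]
\item If $Y$ is a variety of dimension at least $d$ at each point of $B$, then $h_Y(D')\ge|B|\binom{\mu+d}{d}$.
\item If, for each $x\in B$, the set $Y$ contains the lines joining $x$ to the points of a set $Q_x$, then $h_Y(D')\ge\sum_{x\in B}h_{Q_x}(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the polynomial ring, $I$ the ideal of $Y$, and $\mathfrak m_x$ the ideal of $x$. For $x\in B$, take $f_x$ of degree at most $D$ that is $1$ at $x$ and $0$ on the rest of $B$. Multiplying $f_x^{\mu+1}$ by polynomials of degree at most $\mu$, we see that the polynomials of degree at most $D'$ map onto $\bigoplus_xR/\mathfrak m_x^{\mu+1}$. Hence
\[h_Y(D')\ge\sum_{x\in B}\dim R/(I+\mathfrak m_x^{\mu+1}).\]
In (i), the tangent cone at $x$ has dimension at least $d$, so each term is at least $\binom{\mu+d}{d}$. In (ii), let $Z$ be the union of the given lines through $x$. Its ideal contains $I$ and is homogeneous in coordinates centred at $x$. So the term for $x$ is at least $h_Z(\mu)\ge h_{Q_x}(\mu)$.
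\end{proof}

\subsection*{Additive tools}

For finite sets of vectors, let $\cE(A,A')$ count the solutions of $a+a'=b+b'$ with $a,b\in A$ and $a',b'\in A'$, and put $\cE(A)=\cE(A,A)$. Suppose that $A_1,A_2,A_3$ each have at most $m$ elements, and that $a_1+a_2+a_3=v$ has $\gtrsim m^2$ solutions with $a_i\in A_i$. Then the Cauchy--Schwarz inequality gives
\begin{equation}\label{energy}
\cE(A_1,A_2)\gtrsim m^3,\quad\text{and hence}\quad\cE(A_1),\,\cE(A_2)\gtrsim m^3.
\end{equation}
By the Balog--Szemer\'edi--Gowers theorem [\ref{tv}], if $|A|\le m$ and $\cE(A)\gtrsim m^3$, then some $A'\subseteq A$ has $|A'|\approx|A'+A'|\approx m$. The next two theorems are needed only for corollaries.

\begin{theorem}[{[\ref{ggmt}]}]\label{pfr}
For each prime $p$ there exists $c$ such that every finite nonempty subset $A$ of a vector space over $\GF(p)$ with $|A+A|\le C|A|$ is covered by at most $(2C)^c$ cosets of a subgroup of order at most $|A|$.
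\end{theorem}

\begin{theorem}[{[\ref{fl}]}]\label{removal}
For each prime $p$ there exists $c$ such that the following holds. Let $H$ be a finite vector space over $\GF(p)$, and let $X,Y,Z\subseteq H$. If there are $\eps|H|$ solutions of $x+y+z=0$ in $X\times Y\times Z$, no two of which agree in any coordinate, then there are at least $\eps^c|H|^2$ solutions in all.
\end{theorem}

\subsection*{Homogeneous matroids}

Kantor classified the finite geometric lattices whose automorphism groups are transitive on ordered bases. The sporadic examples have rank at most six, so his theorem gives the following.

\begin{theorem}[{[\ref{kantor}]}]\label{kantorthm}
Let $M$ be a finite simple matroid of rank at least $7$ whose automorphism group is transitive on ordered bases. Then $M$ is a truncation of a free matroid, of a projective geometry, or of an affine geometry.
\end{theorem}

\section{Secant varieties}

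The two lemmas in this section are purely geometric. The first says that a cone whose sums grow slowly has small dimension modulo a small subspace. A \emph{cone} is a variety that is closed under scalar multiplication.

\begin{lemma}\label{cones}
Let $W,X\subseteq K^n$ be irreducible cones, let $a=\dim W$, and let $c$ be an integer with $\dim\overline{W+X}\le a+c$. Then there is a subspace $U$ with $\dim U\le a+c2^c(a+1)$ such that the image of $X$ in $K^n/U$ has dimension at most $c$.
\end{lemma}
\begin{proof}
Let $x_1,x_2,\dots$ be independent generic points of $X$. Put $z_I=\sum_{i\in I}x_i$, and let $d_i=\td(z_{[i]})$ and $\Delta_i=d_i-d_{i-1}$, where $[i]=\{1,\dots,i\}$. For independent $u,v,w$ we have $\td(w/u+v+w)\ge\td(w/u,v+w)=\td(w/v+w)$, which rearranges to
\[\td(u+v+w)-\td(u+v)\le\td(v+w)-\td(v).\]
It follows that $\Delta_i$ is nonincreasing and that $d_i\le a+ci$. Thus $0\le\Delta_i\le c$ for $i>a$. Hence there exist $m\le2^c(a+1)$ and $\Delta\le c$ such that $\Delta_i=\Delta$ whenever $m\le i\le2m$.

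Let $z=z_{[2m]}$, and let $Z_i$ be the locus of $x_i$ over $z$. If $i\in I\subseteq[2m]$ and $|I|\ge m$, then
\[\td(x_i/z_I,z)=\td(x_i/z_I)=d_1+d_{|I|-1}-d_{|I|}=d_1-\Delta.\]
So $\dim Z_i=d_1-\Delta$, and $Z_i$ is also the locus of $x_i$ over $z_I$. In particular, $Z_1,\dots,Z_m$ depend only on $x_1,\dots,x_m$, while $Z_{m+1}$ depends only on $x_{m+1},\dots,x_{2m}$.

The points $x_1,\dots,x_{m+1}$ are independent over $z$, because
\[\td(x_1,\dots,x_{m+1}/z)=(m+1)d_1+d_{m-1}-d_{2m}=(m+1)(d_1-\Delta).\]
Also $\td(z_{[i]}/z)=d_i+d_{2m-i}-d_{2m}$ takes the same value for $i=m$ and $i=m+1$. So, if $Z=\overline{Z_1+\dots+Z_m}$, then $\dim\overline{Z+Z_{m+1}}=\dim Z$. By irreducibility, $Z+x=\overline{Z+Z_{m+1}}$ for each $x\in Z_{m+1}$. Therefore $Z_{m+1}-x_{m+1}$ lies in the closed subgroup $\Gamma=\{v:Z+v=Z\}$, whose dimension is at most $d_m$.

Multiplying $x_{m+1},\dots,x_{2m}$ by some $\tau\in K_0^*$ gives another generic tuple, for which $\Gamma$ is unchanged and $Z_{m+1}$ becomes $\tau Z_{m+1}$. So $\tau(Z_{m+1}-x_{m+1})\subseteq\Gamma$ for all $\tau\in K_0^*$, and hence for all $\tau\in K$. Thus $Z_{m+1}\subseteq x_{m+1}+U$, where $U$ is the largest linear subspace contained in $\Gamma$.

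We have $\dim U\le d_m\le a+cm$. Since $U$ depends only on $x_1,\dots,x_m$, the point $x_{m+1}$ is generic in $X$ over a field of definition of $U$. The generic fibre of $X\to K^n/U$ therefore has dimension at least $d_1-\Delta$, and the lemma follows.
\end{proof}

The second lemma is an algebraic form of rigidity.

\begin{lemma}\label{generic}
Let $j\ge2$. Let $X\subseteq K^n$ be an irreducible variety of dimension $d\ge1$ that lies in no affine hyperplane, where $n\ge d(j+5)$. Let $\xi_1,\dots,\xi_j$ be independent generic points of $X$, and suppose that $\xi_0=\sum\ell_i\xi_i$ lies in $X$, where the $\ell_i$ are nonzero and sum to $1$. Then each $\ell_i$ is algebraic over $K_0(\xi_0,\xi_i)$.
\end{lemma}
\begin{proof}
Replace $X$ by its projective closure, identifying each affine point $\xi$ with the vector $(1,\xi)$. Let $m=j+5$, and extend $\xi_1,\dots,\xi_j$ to independent generic points $\xi_1,\dots,\xi_m$ of $X$. Let $\Phi=X\cap\sg{\xi_1,\dots,\xi_m}$.

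\begin{claim}
$\Phi$ is finite.
\end{claim}
\begin{subproof}
We first show that projection from a generic $(m-1)$-tuple of points of $X$ is generically finite on $X$. Suppose not. Take independent generic such tuples $F_1,\dots,F_d$ and a further generic point $\xi$; all of these points are linearly independent. Measure transcendence degrees over $K_0(F_1,\dots,F_d)$, and regard $\rho_i=\sg{\xi,F_1,\dots,F_i}$ and $\sigma_i=\sg{\xi,F_i}$ as points of Grassmannians. By assumption $\td(\sigma_i)\le d-1$.

Each of $\rho_{i-1}$ and $\sigma_i$ determines $\rho_i$, and together they determine $\xi$. Submodularity gives
\[\td(\rho_i)+d\le\td(\rho_{i-1})+\td(\sigma_i),\]
so $\td(\rho_i)\le\td(\rho_{i-1})-1$. Thus $\td(\rho_d)=0$. As $\rho_d$ contains the generic point $\xi$, it contains $X$. This is impossible, since $\dim\rho_d=d(m-1)+1\le n$.

So, for each $i$, only finitely many points of $\Phi$ lie outside $\sg{\xi_l:l\ne i}$. No point lies in all $m$ of these subspaces, and the claim follows.
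\end{subproof}

Let $B$ be any ordered basis of the matroid $\Phi$. Since $\Phi=X\cap\sg B$ is finite, each $\xi_i$ is algebraic over $K_0(B)$. Hence $\td(B)\ge md$, and $B$ is generic in $X^m$. So some automorphism of $K$ over $K_0$ maps $(\xi_1,\dots,\xi_m)$ to $B$, and it induces an automorphism of $\Phi$. Now $\Phi$ has rank $m\ge7$ and has the non-spanning circuit $(\xi_0,\dots,\xi_j)$. By Theorem~\ref{kantorthm}, it is a truncation of a projective or affine geometry.

Let $\zeta=\xi_m$ and $u=\xi_0-\ell_1\xi_1$. The simplification of $\Phi/\zeta$ is a projective geometry truncated to rank $m-1$. In it, the sets $\{\xi_0,\xi_1\}$ and $\{\xi_2,\dots,\xi_j\}$ have ranks $2$ and $j-1$, and their union has rank $j<m-1$. By modularity their closures meet. So there is a point $\zeta'\ne\zeta$ of $\Phi$ in
\[\sg{\zeta,\xi_0,\xi_1}\cap\sg{\zeta,\xi_2,\dots,\xi_j}=\sg{\zeta,u}.\]
It is algebraic over $K_0(\zeta,\xi_0,\xi_1)$, because $X\cap\sg{\zeta,\xi_0,\xi_1}$ is finite. The lines $\sg{\zeta,\zeta'}$ and $\sg{\xi_0,\xi_1}$ meet in the point $u$, so $\ell_1$ is also algebraic over this field. Finally, $\zeta$ is independent of $(\xi_0,\xi_1,\ell_1)$, which is algebraic over $K_0(\xi_1,\dots,\xi_j)$. Thus $\ell_1$ is algebraic over $K_0(\xi_0,\xi_1)$, and the other $\ell_i$ are handled by symmetry.
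\end{proof}

\section{Rigid circuits}

Throughout this section $S$ is a set of $N$ points, where $N\to\infty$, and the scale is $N$. We assume that $S$ is \emph{spread}, meaning that for each fixed $d$, every subspace of dimension at most $d$ contains $\lesssim1$ points of $S$. Any $j$ entries of a circuit of rank $j$ span the remaining one. So at most $N^{j-i+o(1)}$ circuits of rank $j$ in $S$ have $i\le j$ prescribed entries. A family of circuits of fixed rank $j$ is \emph{tight} if it has $\approx N^j$ members. Our aim is the following.

\begin{theorem}\label{rigidity}
For each fixed $J$, the set $S$ has a large subset in which every tight family of circuits of rank at most $J$ is rigid.
\end{theorem}

We begin by relating the Hilbert function of a finite set to the varieties that cover it.

\begin{lemma}\label{profile}
Let $n$ be fixed, and let $S_0\subseteq K^n$ satisfy $|S_0|\approx N$. Then there are a large $P\subseteq S_0$ and fixed $e_1,\dots,e_n\ge0$ with the following properties. For fixed $\eps>0$, put
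\[d_P(\eps)=|\{i:e_i>\eps\}|,\quad b_P(\eps)=\sum_{e_i\le\eps}e_i,\quad\psi_P(\eps)=\sum_i\min(e_i,\eps),\]
so that $\psi_P(\eps)=b_P(\eps)+\eps d_P(\eps)$. Then
\begin{enumerate}[(i)]
\item $P$ is covered by irreducible varieties of dimension $d_P(\eps)$ whose degrees sum to $\lesssim N^{b_P(\eps)}$, and
\item every large $P'\subseteq P$ satisfies
\[h_{P'}(N^\eps)\approx N^{\psi_P(\eps)}\quad\text{and}\quad\dim\cl_{N^\eps}(P')\ge d_P(\eps).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=1,\dots,n$ in turn, let $e_i$ be the infimum of the fixed $\eps>0$ for which $S_{i-1}$ has a large subset $S'$ such that $\cl_{N^\eps}(S')$ has dimension at most $n-i$ at every point of $S'$. Every $\eps>1$ qualifies. By diagonalising, choose a large $S_i\subseteq S_{i-1}$ and $1\le D_i\lesssim N^{e_i}$ such that $\cl_{D_i}(S_i)$ has dimension at most $n-i$ at every point of $S_i$. Then $e_1\le\dots\le e_n$. Let $P=S_n$.

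An irreducible variety of dimension $n-i+1$ that meets $P$ is not contained in $\cl_{D_i}(P)$. So some polynomial of degree at most $D_i$ vanishes on $P$ but not on this variety. By induction and B\'ezout's inequality, $P$ is covered by irreducible varieties of dimension $n-i$ and total degree at most $D_1\cdots D_i$. This gives (i). By (\ref{hilbert}), it also gives $h_P(N^\eps)\lesssim N^{\psi_P(\eps)}$.

Now let $P'\subseteq P$ be large, and let $\eps<e_i$. By the definition of $e_i$, the points of $P'$ at which $\cl_{N^\eps}(P')$ has dimension at most $n-i$ form a negligible set. Let $P''$ be the set of the other points of $P'$. Its existence gives the bound on the dimension in (ii).

We prove the lower bound on $h_{P'}(N^\eps)$ for all large $P'$ at once, by induction on the intervals between $e_0=0,e_1,\dots,e_n$. It is trivial for $\eps=0$. Suppose that it holds at $e_{i-1}$, and let $e_{i-1}<\eps<e_i$. Put $D=\lfloor N^{e_{i-1}}\rfloor$, and choose $B\subseteq P''$ with $|B|=h_B(D)\gtrsim N^{\psi_P(e_{i-1})}$. Lemma~\ref{jets}(i), with $Y=\cl_{N^\eps}(P')$ and $\mu+1=\lfloor N^\eps/(D+1)\rfloor$, gives
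\[h_{P'}(N^\eps)\gtrsim N^{\psi_P(e_{i-1})+(n-i+1)(\eps-e_{i-1})}=N^{\psi_P(\eps)}.\]
The cases $\eps=e_i$ and $\eps>e_n$ follow because $h$ is monotone and $\psi_P$ is continuous.
\end{proof}

Note that $\psi_P\le1$, and that, term by term,
\begin{equation}\label{concave}
b_P(\eps)\le2\psi_P(\eps)-\psi_P(2\eps).
\end{equation}

The \emph{crossing point} of a circuit $(x,y,z_2,\dots,z_j)$ is the point $u$ at which the line $\sg{x,y}$ meets $\sg{z_2,\dots,z_j}$. Given $x$ and $y$, the point $u$ and the coefficient of $y$ determine each other.

Let $n>j$ be fixed. A general linear map $V\to K^{n+1}$ preserves the independence of any $n+1$ points of $S$. After applying it and choosing a general hyperplane at infinity, we may regard $S$ and all the crossing points of its circuits of rank $j$ as lying in the affine space $K^n$. We call this the \emph{$n$-dimensional model} of $S$. In it, every hyperplane contains $\lesssim1$ points of $S$.

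The next lemma is the heart of the proof. It says that, if the coefficients vary, then the secant lines of a set impose few more conditions on polynomials than the set itself does.

\begin{lemma}\label{secants}
Work in the $n$-dimensional model. Let $0<\eps<\alpha$ be fixed, and let $D=\lfloor N^\eps\rfloor$. Let $P,Q\subseteq S$ be nonempty, and suppose that $h_{Q'}(D)\approx h_Q(D)$ for every large $Q'\subseteq Q$. Let $T$ be a family of $\approx N^{j-1}|Q|$ circuits $(x,y,z_2,\dots,z_j)$ in $S$, with $x\in P$ and $y\in Q$, in which each triple $(x,y,u)$ occurs at most $N^{j-2-\alpha}$ times.

Then there are a set $P'\subseteq P$ with $|P'|\approx N$, and large sets $Q_x\subseteq Q$ for $x\in P'$, such that the union $\Lambda$ of the lines joining each $x\in P'$ to the points of $Q_x$ satisfies
\[h_\Lambda(D)\lesssim D^{j-1}h_P(D).\]
\end{lemma}
\begin{proof}
Let $\cB$ and $\cC$ be the spaces of functions on $T$ given by the polynomials of degree at most $D$ in $u$ and in $y$, respectively. Write $\cB\cC$ for the span of their products. Since $u=(1-\tau)x+\tau y$ for a scalar function $\tau$ on $T$, we have
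\[\dim\cB\cC\le(D+1)h_P(D)h_Q(2D)\lesssim Dh_P(D)h_Q(D).\]
Let $\beta$ be the least dimension of the restriction of $\cB$ to a subfamily that contains at least half of $T$.

\begin{claim}
$\beta\lesssim D^{j-1}h_P(D)$.
\end{claim}
\begin{subproof}
Start with $\cW=0$, and replace $\cW$ by $\cW+g\cB$ whenever some $g\in\cC$ increases its dimension by at least $\beta$ in this way. We end with $\cW=g_1\cB+\dots+g_t\cB$, where $t\le\dim(\cB\cC)/\beta$. As $\beta\le\dim\cB\cC$, we have $t+1\le2\dim(\cB\cC)/\beta$.

For each $g\in\cC$, the space $\{f\in\cB:fg\in\cW\}$ has codimension less than $\beta$ in $\cB$. By the definition of $\beta$, its common zeros make up less than half of $T$. As $K$ is infinite, it contains a function $f_g$ whose support is more than half of $T$. There are only finitely many possible supports, so there is one, say $T_0$, that is the support of $f_g$ for a Zariski-dense set of $g\in\cC$.

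Some tuple $(z_2,\dots,z_j)$ occurs in $\gtrsim|Q|$ members of $T_0$; let $T_1$ be the set of these members. As $S$ is spread, their entries $y$ form a large subset of $Q$. So the restriction of $\cC$ to $T_1$ has dimension $\approx h_Q(D)$.

On $T_1$, the point $u$ lies in a single affine subspace of dimension $j-2$. So the restrictions of $\cB$ and $\cW$ to $T_1$ have dimensions at most $(D+1)^{j-2}$ and $t(D+1)^{j-2}$. A Zariski-dense subset of the restriction of $\cC$ consists of quotients $w/f$, where $w$ and $f$ lie in these two spaces and $f$ is nowhere zero. Comparing dimensions of varieties gives
\[h_Q(D)\lesssim(t+1)(D+1)^{j-2}\lesssim D^{j-1}h_P(D)h_Q(D)/\beta,\]
which is the claim.
\end{subproof}

Let $T'$ be a subfamily attaining $\beta$. The pairs $(x,y)$ that occur in $T'$ with at most $D$ crossing points account for at most $N|Q|DN^{j-2-\alpha}$ members, which is negligible. Each pair occurs $\lesssim N^{j-2}$ times, so $\gtrsim N|Q|$ pairs occur with more than $D$ crossing points. By averaging, these include all the pairs $(x,y)$ with $x\in P'$ and $y\in Q_x$, for sets $P'$ and $Q_x$ of the required sizes. A polynomial of degree at most $D$ that vanishes at the crossing points of $T'$ vanishes on the corresponding lines. Thus $h_\Lambda(D)\le\beta$.
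\end{proof}

Next we use this to find a variety of bounded dimension and low degree.

\begin{lemma}\label{lowdegree}
Suppose that some tight family of circuits of rank $j$ in $S$ is not rigid. Then, for each fixed $n_1\ge j$, there are a linear map $\pi\colon V\to K^{n_1+1}$ and a cone $Y\subseteq K^{n_1+1}$, of dimension at most $5j$ and degree $\lesssim1$, such that
\begin{itemize}
\item $\pi^{-1}(Y)$ contains a large subset of $S$, and
\item the preimage of each hyperplane contains $\lesssim1$ points of $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $T$ be the given family. For some $i$ and some fixed $\alpha\in(0,1]$, the members whose triple $(x_0,x_i,\lambda_i)$ occurs at most $N^{j-2-\alpha}$ times form a large subfamily. Otherwise, by diagonalising, there would be a large subfamily all of whose triples occur $\gtrsim N^{j-2}$ times in $T$; as each pair occurs $\lesssim N^{j-2}$ times, $T$ would be rigid. Replace $T$ by the subfamily found, and reorder so that $i=1$. Write $x=x_0$ and $y=x_1$.

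Fix $\theta>0$. Choose a fixed $\eps_0=2^{-l}\alpha$, where $l\ge2$ and $2^{-l}(4+2jl)\le\theta$. Put
\[c=5j,\qquad a=\lceil j+1/\eps_0\rceil,\qquad n=n_1+a+c2^c(a+1),\]
and work in the $n$-dimensional model.

The points that occur as $x$ in at least $|T|/2N$ members form a large subset of $S$. Apply Lemma~\ref{profile} to this subset to obtain $P$, and keep only the members with $x\in P$. The family is still tight. Then do the same with $y$ to obtain $Q$. Now $T$ is tight, all its members have $x\in P$ and $y\in Q$, and each $y\in Q$ occurs in $\approx N^{j-1}$ members.

\begin{claim}\label{thin}
$\psi_Q(\eps_0)\le\theta$ and $b_P(\eps_0)\le4j\eps_0$.
\end{claim}
\begin{subproof}
Fix $\eps<\alpha/2$, and apply Lemma~\ref{secants} with $2\eps$ in place of $\eps$. Put $\mu=\lfloor N^\eps\rfloor$, and choose $B\subseteq P'$ with $|B|=h_B(\mu)\approx N^{\psi_P(\eps)}$. By Lemma~\ref{jets}(ii) and Lemma~\ref{profile}(ii),
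\[N^{\psi_P(\eps)+\psi_Q(\eps)}\lesssim h_\Lambda(N^{2\eps})\lesssim N^{2j\eps+\psi_P(2\eps)}.\]
The same holds with $P$ and $Q$ exchanged. So $\Sigma=\psi_P+\psi_Q$ satisfies
\[2\Sigma(\eps)\le\Sigma(2\eps)+4j\eps.\]
Iterating this from $\Sigma(\alpha/2)\le2$ gives $\Sigma(\eps_0)\le2^{-l}(4+2jl)\le\theta$. The same inequality and (\ref{concave}), applied to $P$ and to $Q$, give the bound on $b_P$.
\end{subproof}

From now on let $D=\lfloor N^{\eps_0}\rfloor$.

\begin{claim}\label{descent}
There are an irreducible variety $X$ with $\deg X\lesssim N^\theta$, and a set $Q_1\subseteq Q\cap X$ with $|Q_1|\gtrsim N^{1-\theta}$, such that $X\subseteq\cl_D(Q')$ for every large $Q'\subseteq Q_1$.
\end{claim}
\begin{subproof}
Put $b=b_Q(\eps_0)$ and $d=d_Q(\eps_0)$. By Lemma~\ref{profile}(i), there is an irreducible variety $X$ of dimension at most $d$ for which $Q_1=Q\cap X$ satisfies
\[|Q_1|\gtrsim N^{1-b-\eps_0(d-\dim X)}\deg X.\]
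Choose such an $X$ of least dimension. Since $b+\eps_0d\le\theta$ and $|Q_1|\le N$, both bounds hold. Suppose that a polynomial of degree at most $D$ vanishes on a large subset of $Q_1$ but not on $X$. Its zero set on $X$ has components of dimension $\dim X-1$ and total degree at most $D\deg X$. One of them satisfies the displayed inequality, contrary to the choice of $X$.
\end{subproof}

Apply Lemma~\ref{secants}, with $\eps=\eps_0$, to the sets $P$ and $Q_1$ and the members of $T$ with $y\in Q_1$. This gives $P'$, $Q_x$ and $\Lambda$. By Lemma~\ref{profile}(ii), the set $\cl_D(P')$ contains an irreducible variety $W$ of dimension at least $d_P(\eps_0)$.

Let $f$ be a polynomial of degree at most $D$ that vanishes on $\Lambda$. For each scalar $\tau$, the polynomial $f((1-\tau)x+\tau y)$ vanishes whenever $x\in P'$ and $y\in Q_x$. By \ref{descent} it vanishes on $P'\times X$, and hence on $W\times X$. So $f$ vanishes on the join $Z$ of $W$ and $X$, that is, on the closure of the set of these affine combinations. By (\ref{hilbert}),
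\[D^{\dim Z}\lesssim h_Z(D)\le h_\Lambda(D)\lesssim D^{j-1}N^{\psi_P(\eps_0)}.\]
Therefore $\dim Z\le j-1+\psi_P(\eps_0)/\eps_0$. It follows that $\dim Z\le a-1$ and, by \ref{thin}, that $\dim Z\le\dim W+c$.

Let $\widehat W,\widehat X,\widehat Z\subseteq K^{n+1}$ be the cones over these varieties. Then $\widehat Z$ is the closure of $\widehat W+\widehat X$, and $\dim\widehat W\le a$. By Lemma~\ref{cones}, there is a subspace $U$ of dimension at most $n-n_1$ modulo which $\widehat X$ has dimension at most $c$.

Choose a linear surjection $K^{n+1}\to K^{n_1+1}$ that kills $U$. Let $Y$ be the closure of the image of $\widehat X$, and let $\pi$ be the composite map from $V$. Then $\dim Y\le5j$ and $\deg Y\lesssim N^\theta$, and $\pi^{-1}(Y)$ contains $Q_1$. The preimage of a hyperplane of $K^{n_1+1}$ is a hyperplane of the model, so it contains $\lesssim1$ points of $S$. As $\theta$ was arbitrary, the lemma follows by diagonalising.
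\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
We may assume that some tight family of rank at most $J$ in $S$ is not rigid. Apply Lemma~\ref{lowdegree} with $n_1=5J(J+5)$. Discard the negligible set of points in the kernel of $\pi$, and choose coordinates and vectors so that each $\pi(x)$ has the form $(1,\bar x)$. The map $x\mapsto\bar x$ takes a large subset of $S$ into a variety in $K^{n_1}$ of dimension less than $5J$ and degree $\lesssim1$.

We use the following observation twice. Suppose that a set $T$ is mapped into a variety of degree $\lesssim1$ in an affine space of fixed dimension. Among the irreducible subvarieties of degree $\lesssim1$ that contain the image of a large set $T'\subseteq T$, choose one, $Z$, of least dimension. By B\'ezout's inequality, a polynomial of degree $\lesssim1$ that vanishes on the image of a large subset of $T'$ must vanish on $Z$. We call $Z$ a \emph{hull} of $T'$.

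Thus some large $Q\subseteq S$ has a hull $X\subseteq K^{n_1}$ of dimension less than $5J$. It lies in no affine hyperplane, by the last conclusion of Lemma~\ref{lowdegree}. We show that $Q$ is the required subset.

First, a polynomial of degree $\lesssim1$ that vanishes on the image of a large subset of $Q^j$ vanishes on $X^j$. To see this, note that a large set of $(j-1)$-tuples have large sets of extensions. So the last variable may be replaced by an arbitrary point of $X$, and we can use induction on $j$.

Let $T$ be a tight family of circuits of rank $j\le J$ in $Q$. Map each member to $(\bar x_0,\dots,\bar x_j,\lambda_1,\dots,\lambda_j)$. The image lies in the variety defined by
\[\bar x_0,\dots,\bar x_j\in X,\qquad\bar x_0=\textstyle\sum\lambda_i\bar x_i,\qquad\sum\lambda_i=1,\]
which has degree $\lesssim1$. So a large $T'\subseteq T$ has a hull $Z$ in this variety. Let $(\xi_0,\dots,\xi_j,\ell_1,\dots,\ell_j)$ be a generic point of $Z$. Each $\ell_i$ is nonzero.

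The closure of the projection of $Z$ to the coordinates $\bar x_1,\dots,\bar x_j$ is defined by polynomials of degree $\lesssim1$. These vanish on the image of a large subset of $Q^j$, and hence on $X^j$. So $\xi_1,\dots,\xi_j$ are independent generic points of $X$. By Lemma~\ref{generic}, each $\ell_i$ is algebraic over $K_0(\xi_0,\xi_i)$.

Now consider the closure of the projection of $Z$ to $(\bar x_0,\bar x_i,\lambda_i)$. It too is defined by polynomials of degree $\lesssim1$, and its fibre over $(\xi_0,\xi_i)$ is finite. So one of these polynomials, viewed as a polynomial in $\lambda_i$, has a coefficient $g(\bar x_0,\bar x_i)$ that does not vanish on $Z$. This coefficient vanishes on only a negligible part of $T'$. On the rest, $(x_0,x_i)$ determines $\lambda_i$ up to $\lesssim1$ choices. Doing this for each $i$ shows that $T$ is rigid.
\end{proof}

\section{The main theorem}

A matroid with no $k$-claw need not be spread, so we must find a quotient to which Theorem~\ref{rigidity} applies. From here on, $K$ is again an arbitrary field. The first lemma replaces a covering by unrelated subspaces with a covering by classes modulo one subspace.

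\begin{lemma}\label{acting}
Let $E$ have no $k$-claw. For $1\le i\le k$, let $S_i$ be a set of at least $\rho|E|$ points of $E$ that is covered by $L_i$ subspaces of dimension at most $m$. Suppose that no subspace of dimension at most $m+k$ contains more than $\rho|E|/(2k^2)$ points of $E$.

Then there are indices $a<b$ and a subspace $G$ of dimension at most $m+k$ such that at least $|S_b|/(4k^2)$ points of $S_b$ lie in a union of at most $8k^4L_a/\rho$ classes modulo $G$.
\end{lemma}
\begin{proof}
Partition each $S_i$ into at most $L_i$ parts, each spanning a subspace of dimension at most $m$. Choose $x_i\in S_i$ uniformly and independently. With probability at least $\frac12$, for every $a$, the points $x_i$ with $i\ne a$ are independent modulo the span of the part containing $x_a$. When this happens, $x_1,\dots,x_k$ are independent and span a further point $y$ of $E$, which has at least two nonzero coefficients. So there are $a<b$ such that, with probability at least $1/k^2$, all this occurs and the coefficients of $x_a$ and $x_b$ are nonzero. Call this event \emph{success}.

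Fix the $x_i$ with $i\ne a,b$ so that success still has probability at least $1/k^2$. The parts of $S_a$ with fewer than $|S_a|/(2k^2L_a)$ points have total probability at most $1/(2k^2)$. So there is a part $P$ with at least this many points, conditional on which success has probability at least $1/(2k^2)$. Let $G$ be the span of $P$ and the fixed points.

For at least $|S_b|/(4k^2)$ choices of $x_b$, at least $|P|/(4k^2)$ choices of $x_a\in P$ give success. The resulting points $y$ lie in the class of $x_b$ modulo $G$. They are distinct, because the $x_i$ with $i\ne a$ are independent modulo $\sg P$. So this class contains at least $\rho|E|/(8k^4L_a)$ points of $E$, and there are at most $8k^4L_a/\rho$ such classes.
\end{proof}

For the rest of the section, $k$, $t$ and $J\ge2k$ are fixed, and $E=E_s$ satisfies:
\begin{itemize}
\item[$(*)$] $E$ has no $k$-claw, and every flat of rank at most $s$ has fewer than $|E|/s$ points.
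\end{itemize}

\begin{lemma}\label{setup}
There are a scale $L\to\infty$ with $L\le|E|$, a fixed $\gamma\in[0,1]$, a subspace $G$, and a large set $S\subseteq E$ with no point in $G$, such that:
\begin{enumerate}[(a)]
\item each subspace of dimension $t$ contains at most $|E|/L$ points of $S$;
\item $S$ meets $\approx L^\gamma$ classes modulo $G$, each in $\approx|E|/L^\gamma$ points;
\item for fixed $d$, each subspace of dimension at most $\dim G+d$ that contains $G$ contains $\lesssim1$ of these classes and $o(|S|^2/|E|)$ points of $S$;
\item for $j\le J$, every family of $\approx|E|^j$ circuits of rank $j$ in $S$ that are skew to $G$ is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $E$ greedily, each part being a largest set of remaining points that lies in a subspace of dimension at most $t$. The parts have nonincreasing sizes, all less than $|E|/s$. Group consecutive parts into $k$ blocks $S_1,\dots,S_k$, each with at least $|E|/(2k)$ points. Lemma~\ref{acting} gives indices $a<b$. Let $L$ be the number of parts in $S_1\cup\dots\cup S_a$; then $L\to\infty$. By the greedy choice, each subspace of dimension $t$ contains at most $|E|/L$ points of $S_b$, so (a) will hold for any $S\subseteq S_b$. Moreover, at least $|E|/(8k^3)$ points of $S_b$ are covered by $O(L)$ subspaces of dimension at most $t+k+1$.

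For $m\ge8k^3$, let $\tau(m)$ be the least number of subspaces of dimension at most $m$ that cover at least $|E|/m$ points of $S_b$. This is nonincreasing in $m$. Let $\gamma$ be the infimum, over fixed $m$, of $\lim\log\tau(m)/\log L$. Then $0\le\gamma\le1$. By diagonalising, choose $m\to\infty$ such that
\[m^5\le s,\qquad m\lesssim1,\qquad\tau(m)\approx\tau(m^3)\approx L^\gamma.\]

Apply Lemma~\ref{acting} to $k$ copies of a set attaining $\tau(m)$. We obtain $G$, with $\dim G\le m+k$, and at least $|E|/(4k^2m)$ points of $S_b$ lying in $\lesssim L^\gamma$ classes modulo $G$. While some subspace of dimension at most $3m$ contains more than $|E|/\tau(m^3)$ of the remaining points, delete these points. This happens fewer than $\tau(m^3)$ times, so fewer than $|E|/m^3$ points are deleted. Next delete the classes having less than half the average number of remaining points. Let $S$ be what is left.

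Then $|S|\ge|E|/m^2$, each class that meets $S$ has $\gtrsim|E|/L^\gamma$ points of $S$, and each subspace of dimension at most $3m$ has $\lesssim|E|/L^\gamma$ points of $S$. This gives (b) and the first assertion of (c).

Choose vectors so that points in the same class have the same image in $V/G$. The coefficients of a circuit that is skew to $G$ are then determined by the classes of its entries. If $\gamma=0$, this gives (d). In this case the second assertion of (c) follows from $(*)$, since $|E|/s\le|E|/m^5=o(|S|^2/|E|)$.

Suppose that $\gamma>0$. Then the image of $S$ in $V/G$ is a spread set of $\approx L^\gamma$ points. Apply Theorem~\ref{rigidity} to it, over an extension field, and replace $S$ by the preimage of the resulting large subset. This preserves (a), (b) and the first assertion of (c). The second assertion holds because $|S|\approx|E|$, while the subspaces in question contain $\lesssim|E|/L^\gamma$ points.

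Let $T$ be a family as in (d). Its members map to circuits in the quotient. There are $\lesssim L^{\gamma j}$ such circuits, and each has $\lesssim(|E|/L^\gamma)^j$ preimages in $T$. So those with at least half the average number of preimages form a tight family, which is rigid. The preimage of a large subfamily of it is large in $T$, and hence $T$ is rigid.
\end{proof}

We keep this notation. By (c), a subspace of fixed dimension that meets $G$ trivially contains $\lesssim1$ points of $S$. The next lemma produces circuits that lie entirely in $S$.

\begin{lemma}\label{doubling}
Let $j\ge2$ be fixed. Let $B\subseteq S^j$ consist of tuples that are independent modulo $G$, each of which fully spans a chosen point $y$ of $E$. Suppose that either
\begin{enumerate}[(i)]
\item $|B|=\Omega(|S|^j)$, and $(y,x_1,\dots,x_{j-1})$ determines $x_j$; or
\item $|B|\approx|E|^j$ and $\gamma>0$.
\end{enumerate}
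Then there are $\approx|E|^{2j-1}$ pairs of tuples in $B$ that have the same point $y$ and whose concatenation is a circuit skew to $G$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, at least $|B|^2/|E|$ pairs $(x,x')$ have the same $y$. If $x_1,\dots,x_j,x_1',\dots,x_{j-1}'$ are independent modulo $G$, then equating the two expressions for $y$ shows that the pair is a circuit skew to $G$. We count the other pairs by choosing these $2j-1$ points first and $x_j'$ last.

In case (i), property (c) bounds their number by $o(|S|^{2j}/|E|)$. In case (ii), there are $\lesssim1$ choices for $x_j'$, and (b) and (c) bound their number by $|E|^{2j-1}L^{-\gamma+o(1)}$. In both cases this is $o(|B|^2/|E|)$. The matching upper bound holds because $2j-1$ entries of such a circuit leave $\lesssim1$ choices for the last.
\end{proof}

\begin{lemma}\label{three}
Let $T$ be a family as in Lemma~\ref{setup}(d), with $j\ge3$. Then $T$ has a subfamily with $\gtrsim|E|^2$ members on which $x_0$, and $x_i$ and $\lambda_i$ for $i>3$, are constant, and on which $\lambda_i$ is a function of $x_i$ for $i\le3$.
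\end{lemma}
\begin{proof}
Pass to a large subfamily that witnesses rigidity. There are $\lesssim|E|^{j-2}$ choices for the data that are to be constant; take the most popular. Then, independently for each $i\le3$ and each value of $x_i$, keep one of the $\lesssim1$ possible values of $\lambda_i$ at random. Each member survives with probability $\gtrsim1$.
\end{proof}

Here is the sharp form of the main theorem. It implies Theorem~\ref{structure}, because the last condition forces $L\le|E|$.

\begin{theorem}\label{technical}
For all $k,t\ge2$ and $\eta>0$ there exists $n$ with the following property. Let $E$ be a matroid over any field, with no $k$-claw, in which every flat of rank at most $n$ has fewer than $|E|/n$ points. Then there are a number $L\ge1/\eta$ and a set $A$ of vectors representing a subset of $E$ such that
\[|A|\ge|E|/L^\eta,\qquad|A+A|\le L^\eta|A|,\]
and no subspace of dimension $t$ contains more than $|E|/L$ vectors of $A$.
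\end{theorem}
\begin{proof}
Otherwise there is a sequence of counterexamples satisfying $(*)$. Apply Lemma~\ref{setup}. By (a), the following claim gives a contradiction.

\begin{claim}\label{additive}
A large subset of $S$ is represented by a set $A$ with $|A+A|\approx|E|$.
\end{claim}
\begin{subproof}
Let $j$ be least such that the proportion of tuples in $S^j$ that are not $j$-claws has a positive limit. Then $2\le j\le k$. By (c) and the minimality of $j$, there are $\Omega(|S|^j)$ tuples that are independent modulo $G$ and are not claws, but whose proper subtuples are all claws. Such a tuple fully spans every further point of $E$ in its span.

For each choice of $x_1,\dots,x_{j-1}$, give a cyclic order to the points of $E$ in each class modulo $\sg{x_1,\dots,x_{j-1}}$. For a tuple as above, the class of $x_j$ has at least two points of $E$; let $y$ be the successor of $x_j$. Then condition (i) of Lemma~\ref{doubling} holds. So $S$ has $\approx|E|^{2j-1}$ circuits of rank $2j-1\ge3$ that are skew to $G$.

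Apply Lemma~\ref{three} to this family, and for $i\le3$ let $A_i$ be the set of vectors $\lambda_ix_i$ that occur in the resulting subfamily. Each $A_i$ represents a subset of $S$, and there is a vector $v$ for which $a_1+a_2+a_3=v$ has $\gtrsim|E|^2$ solutions with $a_i\in A_i$. By (\ref{energy}) we have $\cE(A_1)\gtrsim|E|^3$. The Balog--Szemer\'edi--Gowers theorem now gives the required $A\subseteq A_1$.
\end{subproof}
This completes the proof.
\end{proof}

\section{Corollaries}

\subsection*{Finite geometries}

\begin{proof}[Proof of Corollary~\ref{subgroup}]
Apply Theorem~\ref{structure} with a small $\eta'$ in place of $\eta$, and suppose that the first outcome fails. By Theorem~\ref{pfr}, a coset of a subgroup of order at most $|E|$ contains at least $|A|/(2|E|^{2\eta'})^c$ vectors of $A$. This coset lies in a subgroup of order at most $p|E|$. Since $|E|>n$, the result follows when $\eta'$ is small and $n$ is large.
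\end{proof}

\subsection*{Unavoidable restrictions}

To rule out the first outcome of the main theorem, we pass to a flat. The doubling step in the following proof is similar to an argument of Nelson and Norin [\ref{nnorin}].

\begin{lemma}\label{flat}
For all $k,s\ge2$, every matroid of rank at least $k(k+1)s$ with no $k$-claw has a nonempty flat $E'$ in which every flat of rank at most $s$ has fewer than $|E'|/s$ points.
\end{lemma}
\begin{proof}
Put $\rho=(k+1)s$. Suppose that some flat of rank at most $\rho$ is skew to no claw of maximum size. Then pass to a complementary flat. This lowers the rank by at most $\rho$, and it lowers the maximum size of a claw. After fewer than $k$ steps we reach a nonempty flat $E'$ in which each flat $F$ of rank at most $\rho$ is skew to some maximum claw $I$.

For each $z\in F$, the independent set $I\cup\{z\}$ is not a flat, so it spans a further point. This point is represented by $z+v$ for some nonzero $v\in\sg I$. These points are distinct and lie outside $F$. So the flat spanned by $F\cup I$ has at least $2|F|$ points. Starting from a flat $F$ of rank at most $s$, we can repeat this $s$ times, and so $|E'|\ge2^s|F|$.
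\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubes}]
Suppose that $E$ has large rank and no $k$-claw. By Lemma~\ref{flat}, we may assume that Theorem~\ref{technical} applies, with $\eta$ small in terms of $t$. Take $A$ and $L$ from that theorem. Ruzsa's triangle inequality [\ref{tv}] gives $|A-A|\le L^{2\eta}|A|$.

Let $c_i$ count the tuples $(x,u_1,\dots,u_i)$ for which $x+\sum_{l\in I}u_l\in A$ for every $I\subseteq[i]$. Then $c_0=|A|$, and the Cauchy--Schwarz inequality gives $c_{i+1}\ge c_i^2/|A-A|^i$. Hence $c_t\ge|A|^{t+1}/L^{C\eta}$, where $C$ depends only on $t$.

Each tuple counted by $c_t$ is determined by the vectors $x,x+u_1,\dots,x+u_t$ of $A$. These are linearly dependent for at most
\[(t+1)|A|^t|E|/L\le(t+1)|A|^{t+1}/L^{1-\eta}\]
tuples. As $\eta$ is small and $L\ge1/\eta$, some tuple is linearly independent, and it gives a $t$-cube.
\end{proof}

\subsection*{Unavoidable flats}

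\begin{proof}[Proof of Theorem~\ref{trianglefree}]
Take a sequence of counterexamples whose ranks tend to infinity. By Lemma~\ref{flat}, we may assume that $(*)$ holds with $k=n$. Geelen and Kroeker [\ref{gk}] proved that there exists $m$ such that every simple binary matroid of rank at least $m$ has a rank-$n$ flat that is a claw, $\PG(n-1,2)$ or $\AG(n-1,2)$. So, if $p=2$, then no flat of $E$ of rank $m$ is binary.

Apply Lemma~\ref{setup} with $t=2$ and $J=2n+2m+7$. Call a subgroup $H$ of $V$ \emph{good} if $|H|\approx|E|$ and $H$ contains vectors representing a large subset of $S$. By \ref{additive} and Theorem~\ref{pfr}, a good subgroup exists. For good subgroups, write $H\sim H'$ if $|H\cap H'|\approx|E|$. This is an equivalence relation.

\begin{claim}\label{nokappa}
If $H$ is good and $\kappa\in K\setminus\{0,-1\}$, then $H\not\sim\kappa H$.
\end{claim}
\begin{subproof}
Suppose that $H\sim\kappa H$, so that $|H+\kappa H|\approx|E|$. Let $A\subseteq H$ represent a large subset of $S$. Apply Theorem~\ref{removal} in $H+\kappa H$ to the sets $A$, $\kappa A$ and $-(1+\kappa)A$, using the solutions $(x,\kappa x,-(1+\kappa)x)$. We obtain $\gtrsim|E|^2$ solutions of $x+\kappa y=(1+\kappa)z$ with $x,y,z\in A$. Only $|A|$ of them have $x=y$, and each of the others gives a triangle.
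\end{subproof}

If $p$ is odd, then $\kappa=1$ gives a contradiction. So $p=2$. Now any $m$ independent vectors representing points of $E$ span a point of $E$ that has two distinct nonzero coefficients, since otherwise the flat they span would be binary.

\begin{claim}
$\gamma=0$.
\end{claim}
\begin{subproof}
Suppose that $\gamma>0$. Let $A^+$ represent a large subset of $S$ and lie in a good subgroup $H$. Since $\cE(A^+)\ge|A^+|^4/|H|$, the set $A$ of vectors in $A^+$ that are sums of three vectors of $A^+$ in $\gtrsim|E|^2$ ways is large, for a suitable implied factor. Almost all tuples in $A^m$ are independent modulo $G$. So, for some $j\le m$, there are $\approx|E|^j$ tuples $(a_1,\dots,a_j)\in A^j$ that are independent modulo $G$ and fully span a point of $E$ in which $a_1$ and $a_2$ have different coefficients.

Substitute $a_1=b_1+b_1'+b_1''$ and $a_2=b_2+b_2'+b_2''$ in all possible ways, with summands in $A^+$. Only a negligible set of the resulting $(j+4)$-tuples are dependent modulo $G$; discard these. Lemma~\ref{doubling}(ii) gives $\approx|E|^{2j+7}$ circuits of rank $2j+7$ that are skew to $G$. Order each of them so that it begins $(b_1,b_1',b_1'',b_2')$. Then $b_1'$ and $b_1''$ have coefficient $1$, while $b_2$ and $b_2'$ have a common coefficient $\kappa\notin\{0,1\}$.

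By Lemma~\ref{three}, there is a subfamily with $\gtrsim|E|^2$ members on which $\kappa$, as the coefficient of $b_2$, is constant, and on which $b_1'+b_1''+\kappa b_2'$ is a constant vector $v$. So $\kappa b\in v+H$ for $\gtrsim|E|$ vectors $b\in H$. Taking differences gives $H\sim\kappa H$, contrary to \ref{nokappa}.
\end{subproof}

By Lemma~\ref{setup}(b) and (c), we can now choose $m$ classes that are independent modulo $G$, each containing $\approx|E|$ points of $S$. Let $A_i$ represent the points of $S$ in the $i$th class by vectors with a common image in $V/G$. Call $i$ \emph{additive} if $\cE(A_i)\approx|E|^3$.

For each additive $i$, use the Balog--Szemer\'edi--Gowers theorem and Theorem~\ref{pfr} to replace $A_i$ by a large subset that lies in a good subgroup $H_i$. Being equivalent to a scalar multiple is an equivalence relation on these subgroups. So, after multiplying each pair $(A_i,H_i)$ by a scalar, we may assume that $H_i\sim H_{i'}$ whenever $H_i\sim\kappa H_{i'}$ for some $\kappa$.

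Every tuple in $A_1\times\dots\times A_m$ spans a point of $E$ with two distinct nonzero coefficients. This point has at least three nonzero coefficients, as $E$ is triangle-free. By the pigeonhole principle and relabelling, there are $j\ge3$ and a single point $y\in E$ that is fully spanned, with $\lambda_1\ne\lambda_2$, by $\gtrsim|E|^{j-1}$ tuples in $A_1\times\dots\times A_j$. The coefficients are determined by the image of $y$ in $V/G$, so they are the same for all these tuples.

Fixing all but the first three entries, we find a vector $v$ for which $\lambda_1a_1+\lambda_2a_2+\lambda_3a_3=v$ has $\gtrsim|E|^2$ solutions. By (\ref{energy}), the indices $1$ and $2$ are additive, and
\[|E|^3\lesssim\cE(\lambda_1A_1,\lambda_2A_2)\le|E|^2\,|\lambda_1H_1\cap\lambda_2H_2|.\]
So $H_1\sim\kappa H_2$, where $\kappa=\lambda_2/\lambda_1\notin\{0,1\}$. Then $H_1\sim H_2$ by our choice of scalars, and hence $H_2\sim\kappa H_2$. This contradicts \ref{nokappa}.
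\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bdwy}
B. Barak, Z. Dvir, A. Wigderson, A. Yehudayoff, Fractional Sylvester--Gallai theorems, Proc. Natl. Acad. Sci. USA 110 (2013), 19213--19219.

\item\label{bb}
M. Bays, E. Breuillard, Projective geometries arising from Elekes--Szab\'o problems, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 627--681.

\item\label{bdss}
A. Bhattacharyya, Z. Dvir, S. Saraf, A. Shpilka, Tight lower bounds for linear 2-query LCCs over finite fields, Combinatorica 36 (2016), 1--36.

\item\label{chardin}
M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, Bull. Soc. Math. France 117 (1989), 305--318.

\item\label{dsw}
Z. Dvir, S. Saraf, A. Wigderson, Improved rank bounds for design matrices and a new proof of Kelly's theorem, Forum Math. Sigma 2 (2014), e4.

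\item\label{es}
G. Elekes, E. Szab\'o, How to find groups? (and how to use them in Erd\H{o}s geometry?), Combinatorica 32 (2012), 537--571.

\item\label{fl}
J. Fox, L. M. Lov\'asz, A tight bound for Green's arithmetic triangle removal lemma in vector spaces, Adv. Math. 321 (2017), 287--297.

\item\label{ge}
W. Ge, Unavoidable flats in matroids excluding a uniform minor, arXiv:2610.41096.

\item\label{gk}
J. Geelen, M. E. Kroeker, Unavoidable flats in matroids representable over prime fields, Combinatorica 44 (2024).

\item\label{gkn}
J. Geelen, M. E. Kroeker, P. Nelson, Unavoidable flats in $\GF(q)$-representable matroids, arXiv:2610.22135.

\item\label{ggmt}
W. T. Gowers, B. Green, F. Manners, T. Tao, Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.

\item\label{hansen}
S. Hansen, A generalization of a theorem of Sylvester on the lines determined by a finite point set, Math. Scand. 16 (1965), 175--180.

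\item\label{heintz}
J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, Theoret. Comput. Sci. 24 (1983), 239--277.

\item\label{kantor}
W. M. Kantor, Homogeneous designs and geometric lattices, J. Combin. Theory Ser. A 38 (1985), 66--74.

\item\label{lewko}
M. Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields, arXiv:2609.27023.

\item\label{nn}
P. Nelson, K. Nomoto, The structure of claw-free binary matroids, arXiv:1807.11543.

\item\label{nnorin}
P. Nelson, S. Norin, The smallest matroids with no large independent flat, arXiv:1909.02045.

\item\label{rathmann}
J. Rathmann, The uniform position principle for curves in characteristic $p$, Math. Ann. 276 (1987), 565--579.

\item\label{tv}
T. Tao, V. Vu, Additive Combinatorics, Cambridge University Press, Cambridge (2006).

\item\label{walsh}
M. N. Walsh, The polynomial method over varieties, Invent. Math. 222 (2020), 469--512.

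\end{list}

\end{document}
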